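# The hyperoctahedral homology of a group algebra: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Graves's *Hyperoctahedral homology for involutive algebras* identifies $HO_*(k[G])$, for $G$ of odd order, with the homology of $\Phi\Omega_{C_2}Q_{C_2}BG$. As printed, this is false. It fails for $G=\mathbb Z/3$ and $k=\mathbb F_3$, and it holds exactly when $|G|$ is invertible in $k$. The formula becomes true, for every group and every commutative ring, if one uses the model of $BG$ on which the involution is free away from the base point. We give a short proof, based on one explicit map and using no operads.

## 1. Results

Let $k$ be a commutative ring. An *involution* of a monoid $M$ is an anti-automorphism $m\mapsto\bar m$ whose square is the identity. As in [G1, Definition 8.5], the classifying space $BM$ carries the involution

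$$[m_1,\dots,m_p;\,t_0,\dots,t_p]\longmapsto[\bar m_p,\dots,\bar m_1;\,t_p,\dots,t_0].\tag{1}$$

Let $\sigma$ be the sign representation of $C_2$, let $\Omega_{C_2}=\Omega^\sigma$, and let $\Phi$ denote fixed points. For a based $C_2$-space $Y$, put

$$F(Y)=\Phi\,\Omega_{C_2}Q_{C_2}Y.$$

The symbol $Q_{C_2}$ in [G1] has two possible meanings:

- **(a)** $\operatorname{colim}_n\Omega^{n\sigma}\Sigma^{n\sigma}$, which is the definition written there;
- **(b)** $\operatorname{colim}_{m,n}\Omega^{m+n\sigma}\Sigma^{m+n\sigma}$, the usual functor, to which the tom Dieck splitting quoted there applies.

We treat both. The main theorem of [G1], Theorem 8.8, asserts that for $G$ of odd order, with $\bar g=g^{-1}$,

$$HO_*(k[G])\cong H_*(F(BG);k).\tag{$*$}$$

**This statement is false, so it cannot be proved as printed.** We prove a corrected statement with no hypothesis on $G$. We also prove $(*)$ in every case in which it is true.

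The space $EC_{2+}\wedge BG$ is again a classifying space for $G$. Its projection to $BG$ is equivariant and is a non-equivariant homotopy equivalence. Its involution is free away from the base point.

**Theorem A.** *For every discrete group $G$ with any involution, and every $k$, in either convention,*

$$HO_*(k[G])\cong H_*\big(\Phi\,\Omega_{C_2}Q_{C_2}(EC_{2+}\wedge BG);\,k\big)\cong H_*\big(\Omega^\infty(S^{-\sigma}\wedge BG)_{hC_2};\,k\big).$$

Write $Q=\Omega^\infty\Sigma^\infty$ and $\mathbb{RP}^\infty_{-1}=(S^{-\sigma})_{hC_2}$.

**Theorem B.** *Let $\bar g=g^{-1}$.*

1. *For every $G$, we have $HO_*(k[G])\cong H_*(\Omega^\infty(\mathbb{RP}^\infty_{-1}\wedge BG);k)$. If $2$ is invertible in $k$, this is $k[G^{\rm ab}\otimes\mathbb Z/2]$, concentrated in degree $0$.*
2. *If $G$ has odd order, then $HO_*(k[G])$ is $k$, concentrated in degree $0$, for every $k$. However, $F(BG)\simeq BG$ in convention (a), and $F(BG)\simeq QBG$ in convention (b).*
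3. *For $G$ of odd order, in either convention, $(*)$ holds if and only if $|G|$ is invertible in $k$.*

Section 6 checks the smallest counterexample by hand, independently of the main proof, and locates the error in [G1].

### Previous work and what is new

Fiedorowicz [F] defined hyperoctahedral homology. The non-involutive formula $HS_*(k[G])\cong H_*(\Omega QBG;k)$ is due to Fiedorowicz and Ault [F, A1]. Berest, Ramadoss and Wood [BRW] proved the second assertion of Theorem B(1) for fields of characteristic $0$.

Angelini-Knoll, Merling and Péroux [AMP] state a topological analogue of Graves's theorem in terms of $(\Omega QBG)_{hC_2}$. The based version of that space is quoted in the introduction of [BRW]. There the orbits are taken outside $\Omega^\infty$, whereas in Theorem A they are taken inside. The difference matters. For $G=\mathbb Z/3$, the space $\Omega QBG$ has three components, so its orbit space has at least two, while $HO_0(k[G])=k$.

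To my knowledge, the failure of $(*)$ and Theorems A and B are new, apart from the characteristic $0$ case. Three ideas in the proof are borrowed:

- Resolving by free monoids is Fiedorowicz's strategy, also followed in [A1, G1].
- The category of words is the tuple category of [A2, G2].
- The length filtration in Step 3 is a standard proof of the Barratt–Priddy–Quillen theorem.

The simplification is the explicit map of Step 2. It replaces the little intervals operad, the two $E_\infty$-operads, the monadic bar constructions and the comparison of deloopings used in [G1]. No result of [G1] is used.

### Quoted results

Besides textbook homotopy theory, Theorem A uses two classical facts.

**(S)** [S1; BF, Lemma 4.1 and Theorem 4.2]. Let $A$ be a $\Gamma$-space, that is, a functor from finite based sets to based simplicial sets with $A(*)=*$. Extend it to based simplicial sets in the usual way, and let $A(\mathbb S)$ be the spectrum $\{A(S^n)\}$. The assembly map $S^1\wedge A(\mathbb S)\to A(S^1\wedge\mathbb S)$ is a stable equivalence. If all the maps $A(U\vee V)\to A(U)\times A(V)$ are weak equivalences and the monoid $\pi_0A(S^0)$ is a group, then $A(S^0)\simeq\Omega^\infty A(\mathbb S)$.

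**(Ad)** The Adams isomorphism [LMS, II.7.1]. For a genuine $C_2$-spectrum $E$, one has $(EC_{2+}\wedge E)^{C_2}\simeq E_{hC_2}$.

We identify a category with the realization of its nerve. Except when applying (Ad), spectra with $C_2$-action are considered up to equivariant maps that are underlying equivalences. Put

$$L(E)=(S^{-\sigma}\wedge E)_{hC_2},$$

and write $L(Y)=L(\Sigma^\infty Y)$ for a based $C_2$-space $Y$. The functor $L$ preserves these equivalences and homotopy colimits, and $L(S^\sigma\wedge E)\simeq E_{hC_2}$ naturally.

## 2. The category of words

The category $\Delta H_+$ has objects $n\ge0$. A morphism $n\to r$ is a list of $r$ possibly empty monomials in non-commuting variables, in which each of $x_1,\dots,x_n$ occurs exactly once, barred or unbarred. An example is $(x_3\bar x_1,\,1,\,x_2)$. Composition is substitution, with $\overline{uv}=\bar v\bar u$ and $\bar{\bar u}=u$.

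Call a morphism *monotone* if the variables are unbarred and occur in increasing order. Reading the variables from left to right factors every morphism uniquely as a signed permutation followed by a monotone morphism.

The full subcategory on the objects $n\geq1$ is the hyperoctahedral category $\Delta H$, with $n$ corresponding to $[n-1]$. For an involutive algebra $A$, evaluating monomials makes $n\mapsto A^{\otimes n}$ a functor. By definition,

$$HO_*(A)=\operatorname{Tor}^{\Delta H}_*(k,\;n\mapsto A^{\otimes n}).$$

Let $M$ be a monoid with involution. The category $T(M)$ has as objects the *words* $w=(m_1,\dots,m_n)\in M^n$, for $n\ge0$. It has one morphism $w\to f(w)$ for each morphism $f$ of $\Delta H_+$ with source $n$. Concatenation $\oplus$ makes it a strict symmetric monoidal category, whose unit is the empty word $\emptyset$.

**Lemma 1.** *We have $HO_*(k[M])\cong H_*(T(M);k)$. If $M$ is a group, so is $\pi_0T(M)$.*

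*Proof.* In degree $q$, the standard complex for Tor has a basis consisting of the strings $n_0\to\dots\to n_q$ in $\Delta H$ together with an element of $M^{n_0}$. It is the chain complex of the nerve of the full subcategory $T'\subset T(M)$ of non-empty words. The functor $w\mapsto w\oplus(1)$ and the natural morphism $w\to w\oplus(1)$ show that this inclusion is a homotopy equivalence.

The morphisms $\emptyset\to(1)$ and $(m,m')\to(mm')$ show that $m\mapsto(m)$ is a surjective homomorphism $M\to\pi_0T(M)$. ∎

## 3. The main argument

### Step 1. Coloured words form a spectrum

For a based set $U$, let $\mathcal T_M(U)$ be the category of words in which each letter has a *colour* in $U\setminus\{*\}$. Its morphisms are those of $T(M)$ that preserve colours: each input letter has the colour of the output letter in which it is used. A based map $U\to V$ acts by recolouring, and by deleting the letters whose new colour is $*$. The base point is the empty word.

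This is a strict functor of $U$, with $\mathcal T_M(*)=*$ and $\mathcal T_M(S^0)=T(M)$. Sorting letters by colour shows that

$$\mathcal T_M(U\vee V)\to\mathcal T_M(U)\times\mathcal T_M(V)$$

is an equivalence of categories. Put $K(M)=\mathcal T_M(\mathbb S)$. By (S) and Lemma 1,

$$T(G)\simeq\Omega^\infty K(G)\quad\text{for every group }G\text{ with involution}.\tag{2}$$

The rest of this section proves the following.

**Theorem C.** *For every monoid $M$ with involution, $K(M)\simeq L(BM)$.*

### Step 2. The comparison map

A *reflection* of a simplicial object $Z_\bullet$ is a family of involutions $\rho$ of the $Z_p$ with $\rho d_i=d_{p-i}\rho$ and $\rho s_i=s_{p-i}\rho$. It induces the involution $[z;t_0,\dots,t_p]\mapsto[\rho z;t_p,\dots,t_0]$ on the realization. Formula (1) is an example.

Another example is the simplicial circle $S^1_p=\{*,1,\dots,p\}$ with $\rho(i)=p+1-i$. Its realization is $S^\sigma$. This reflection gives a $C_2$-action on the spectrum $K^\sigma(M)$ with spaces

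$$K^\sigma(M)_n=\big|\,[p]\mapsto\mathcal T_M(S^1_p\wedge S^n)\,\big|.$$

Give $K(M)$ the trivial action. The assembly map $S^\sigma\wedge K(M)\to K^\sigma(M)$ is then equivariant, and it is an equivalence by (S).

Let $W\subset T(M)$ be the subcategory of all words and monotone morphisms. Let $\nu=(\bar x_n,\dots,\bar x_1)$ denote total reversal, for any $n$, so that $\nu^2=\mathrm{id}$. Then $W$ is a monoid in categories under $\oplus$, with involution $\bar w=\nu(w)$ and $\bar f=\nu f\nu$.

Multiplying out a word is a map $W\to M$ of monoids with involution. It is a homotopy equivalence, because the fibre over $m$ has the terminal object $(m)$. So the equivariant map $BW\to BM$ is an equivalence. Here $BW=|[p]\mapsto W^p|$, with reflection $\rho(w_1,\dots,w_p)=(\bar w_p,\dots,\bar w_1)$.

Define

$$c\colon W^p\to\mathcal T_M(S^1_p),\qquad c(w_1,\dots,w_p)=w_1\oplus\dots\oplus w_p,\quad\text{with }w_i\text{ coloured }i.$$

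This is simplicial in $p$. On both sides the outer faces delete the first or last block, the inner faces merge adjacent blocks, and the degeneracies insert an empty block.

The simplicial functor $\rho c\rho$ sends $(w_1,\dots,w_p)$ to $\bar w_p\oplus\dots\oplus\bar w_1$, with $\bar w_i$ coloured $i$. So $\nu$ is a natural isomorphism $c\to\rho c\rho$. It is compatible with faces and degeneracies, since reversal commutes with deleting and recolouring letters.

Let $\mathcal E$ be the groupoid with two objects $+,-$ and exactly one morphism between any ordered pair of objects. With the action exchanging $+$ and $-$, its realization is $EC_2$. The data $(c,\rho c\rho,\nu)$ define a simplicial functor

$$\mathcal E\times W^p\to\mathcal T_M(S^1_p).$$

It commutes with the involutions because $\nu^2=\mathrm{id}$. It sends $\mathcal E\times\{(\emptyset,\dots,\emptyset)\}$ to the base point. Realizing gives a based $C_2$-map

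$$\gamma\colon EC_{2+}\wedge BW\to K^\sigma(M)_0.$$

Regard $\gamma$ as a map from the suspension spectrum to $K^\sigma(M)$. We obtain a map, natural in $M$,

$$\alpha_M\colon\ L(BM)\xleftarrow{\ \simeq\ }L(EC_{2+}\wedge BW)\xrightarrow{\ L\gamma\ }L(K^\sigma(M))\simeq K(M)_{hC_2}\longrightarrow K(M).$$

The last arrow is the projection $BC_{2+}\wedge K(M)\to K(M)$. We show that $\alpha_M$ is an equivalence.

### Step 3. Free monoids

Suppose that $M$ is the free monoid on a set $X$. The involution preserves $X$, which is the set of indecomposable elements. It may have fixed points in $X$.

**The target.** Let $\mathcal P(U)\subset\mathcal T_M(U)$ be the groupoid of coloured words with all letters in $X$, with signed permutations as morphisms. This is a subfunctor of $\mathcal T_M$.

Spelling out the letters of a coloured word $w$ in the basis $X$ gives an object $s(w)$ of $\mathcal P(U)$ and a monotone morphism $s(w)\to w$. By freeness, this is the only monotone morphism from an object of $\mathcal P(U)$ to $w$. The unique factorization of Section 2 then shows that every morphism from an object of $\mathcal P(U)$ to $w$ factors through it by a unique signed permutation. So the inclusion $\mathcal P(U)\subset\mathcal T_M(U)$ has a right adjoint. Hence $\mathcal P(\mathbb S)\simeq K(M)$.

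Filter $\mathcal P$ by the subfunctors of words with at most $r$ letters. With $H_r=C_2\wr\Sigma_r$, the $r$-th quotient is

$$U\longmapsto (EH_r)_+\wedge_{H_r}(X_+\wedge U)^{\wedge r}.$$

Its value on $S^n$ is $(rn-1)$-connected, so its spectrum is contractible for $r\ge2$. Therefore the inclusion of one-letter words is an equivalence

$$\iota\colon\Sigma^\infty(X_{hC_2})_+\xrightarrow{\ \simeq\ }K(M).$$

**The source.** Define an equivariant map $e\colon S^\sigma\wedge X_+\to BW$ by sending $(i,a)$ to the tuple with the word $(a)$ in position $i$ and empty words elsewhere. Its composite with $BW\to BM$ is the inclusion of the circles labelled by $X$.

This inclusion is an equivalence. Indeed, filter $BM$ by the length of the product $m_1\cdots m_p$. The first stage consists of those circles. The $r$-th quotient is a wedge, indexed by $X^r$, of copies of $\Delta^r/(\partial_0\Delta^r\cup\partial_r\Delta^r)$, which is contractible for $r\ge2$. So $e$ is an equivalence.

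**The map.** On the image of $e$, the functor defining $\gamma$ sends $(+,i,a)$ to $(a)$ and $(-,i,a)$ to $(\bar a)$, both coloured $i$. It sends the morphism $+\to-$ to $(\bar x_1)$. Thus $\gamma\circ(1\wedge e)$ is exactly the composite

$$S^\sigma\wedge(EC_2\times X)_+\xrightarrow{\text{quotient}}S^\sigma\wedge(X_{hC_2})_+\xrightarrow{1\wedge\iota}S^\sigma\wedge K(M)_0\xrightarrow{\text{assembly}}K^\sigma(M)_0.$$

Consequently $e$ identifies $\alpha_M$ with

$$\Sigma^\infty\big((EC_2\times X)_{hC_2}\big)_+\longrightarrow\Sigma^\infty\big((EC_2\times X)/C_2\big)_+\xrightarrow{\ \iota\ }K(M).$$

The first arrow is an equivalence because $C_2$ acts freely on $EC_2\times X$. So $\alpha_M$ is an equivalence for free $M$.

### Step 4. All monoids

For arbitrary $M$, let $M_\bullet$ be the nerve of $W$. It is a simplicial monoid with involution. Each $M_q$ is free: a string $w_0\to\dots\to w_q$ of monotone morphisms is uniquely a concatenation of strings whose last word has one letter.

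By Step 2, $M_\bullet\to M$ is a weak equivalence. Hence so is $M_\bullet^r\to M^r$ for every $r$.

In each simplicial degree, $BM$ and $K(M)_n$ are disjoint unions of Cartesian powers of $M$, indexed by sets independent of $M$. The realization lemma therefore gives equivalences

$$|[q]\mapsto BM_q|\to BM,\qquad |[q]\mapsto K(M_q)|\to K(M).$$

Since $L$ preserves homotopy colimits and $\alpha$ is natural, $\alpha_M$ is the homotopy colimit of the equivalences $\alpha_{M_q}$. This proves Theorem C. ∎

## 4. Fixed points, and the proof of Theorem A

Let $R$ be the identity functor in convention (a), and let $R=Q$ in convention (b).

**Lemma 2.** *For a based $C_2$-CW complex $Y$, there is a Serre fibration $F(Y)\to R(\Phi Y)$ whose fibre $D(Y)$ over the base point satisfies*

$$D(Y)\simeq F(EC_{2+}\wedge Y)\simeq\Omega^\infty L(Y).$$

*Proof.* Put $Z_{m,n}=\Omega^m\Sigma^m(S^{n\sigma}\wedge Y)$. Then $F(Y)$ is the colimit of the spaces $\operatorname{Map}_*^{C_2}(S^{(n+1)\sigma},Z_{m,n})$. The colimit is over $n$ with $m=0$ in convention (a), and over both indices in convention (b).

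Restriction to $S^0\subset S^{(n+1)\sigma}$ is a fibration to $\Phi Z_{m,n}=\Omega^m\Sigma^m\Phi Y$, with fibre

$$D_{m,n}(Y)=\operatorname{Map}_*^{C_2}\big(S^{(n+1)\sigma}/S^0,\;Z_{m,n}\big).$$

Passing to the colimit gives the required fibration.

Apart from its base point, $S^{(n+1)\sigma}/S^0$ has only free cells, of dimension at most $n+1$. By induction over these cells, an equivariant map of targets that is non-equivariantly $d$-connected induces a $(d-n-1)$-connected map of mapping spaces. This has two consequences.

First, $D(Y)\simeq D(EC_{2+}\wedge Y)$. The latter equals $F(EC_{2+}\wedge Y)$, because $\Phi(EC_{2+}\wedge Y)$ is a point.

Second, $Z_{0,n}\to Z_{m,n}$ is $(2n-1)$-connected by Freudenthal's theorem, so $D_{0,n}\to D_{m,n}$ is $(n-2)$-connected. Hence the two conventions give equivalent spaces $D(Y)$.

Finally, in convention (b), fact (Ad) gives

$$F(EC_{2+}\wedge Y)\simeq\Omega^\infty\big(EC_{2+}\wedge S^{-\sigma}\wedge\Sigma^\infty_{C_2}Y\big)^{C_2}\simeq\Omega^\infty L(Y).\qquad∎$$

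**Proof of Theorem A.** By (2), Theorem C and Lemma 2,

$$T(G)\simeq\Omega^\infty K(G)\simeq\Omega^\infty L(BG)\simeq F(EC_{2+}\wedge BG).$$

Take homology and apply Lemma 1. ∎

## 5. Inversion, and the proof of Theorem B

From now on $\bar g=g^{-1}$.

**Lemma 3.** *There is a based map $j\colon BG\to\Phi BG$ whose composite with the inclusion into $BG$ is homotopic to the identity. If $G$ has no element of order $2$, then $j$ is a homeomorphism.*

*Proof.* For $0\le s\le\frac12$, let $j_s$ send $[g_1,\dots,g_p;t_0,\dots,t_p]$ to

$$[g_1,\dots,g_p,1,g_p^{-1},\dots,g_1^{-1};\ (1-s)t_0,\dots,(1-s)t_p,\,st_p,\dots,st_0].$$

This respects the face and degeneracy identifications. The map $j_0$ is the identity, and $j=j_{1/2}$ takes values in $\Phi BG$.

The edgewise subdivision [S2, Appendix 1] of the nerve of $G$ has $G^{2p+1}$ as its set of $p$-simplices. Its realization is homeomorphic to $BG$ by $[y;t]\mapsto[y;\frac12(t_0,\dots,t_p,t_p,\dots,t_0)]$. On this subdivision the involution (1) is simplicial, and the fixed simplices are

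$$(g_1,\dots,g_p,z,g_p^{-1},\dots,g_1^{-1}),\qquad z^2=1.$$

The map $j$ identifies $BG$ with the subcomplex on which $z=1$. ∎

**Proof of Theorem B.** We use a standard consequence of Serre's theory. If a connective spectrum $E$ has $H_*(E;\mathbb Z[1/N])=0$, then its homotopy groups are $N$-power torsion, and every component of $\Omega^\infty E$ is $\mathbb Z[1/N]$-acyclic.

(1) By Lemma 3, $j$ is an equivariant map from $BG$ with the trivial action to $BG$ with the action (1), and it is an underlying equivalence. So

$$L(BG)\simeq\mathbb{RP}^\infty_{-1}\wedge BG,$$

and Theorem A gives the formula. The groups $H_i(\mathbb{RP}^\infty_{-1};\mathbb Z)=H_{i+1}(C_2;\mathbb Z^{\rm sign})$ are killed by $2$. The lowest is $\mathbb Z/2$, in degree $-1$. Hence $L(BG)$ is connective, has $\pi_0=G^{\rm ab}\otimes\mathbb Z/2$, and has zero $\mathbb Z[1/2]$-homology. The second assertion follows.

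(2) If $|G|$ is odd, then $\widetilde H_*(BG;\mathbb Z)$ is killed by an odd number. The Künneth theorem shows that $L(BG)$ has zero integral homology. Being connective, it is contractible. Thus $HO_*(k[G])=k$.

By Lemmas 2 and 3, $F(BG)$ fibres over the connected space $R(BG)$ with weakly contractible fibre. So $F(BG)\simeq R(BG)$.

(3) By (2), statement $(*)$ holds exactly when $\widetilde H_*(R(BG);k)=0$. This is the case if $|G|$ is invertible in $k$: for $QBG$, apply the fact above with $N=|G|$.

Otherwise some prime $p$ dividing $|G|$ is not a unit in $k$. Swan's theorem [Sw] says that restriction in integral cohomology from a finite group to a non-trivial subgroup is non-zero in infinitely many degrees. Applied to a subgroup of order $p$, it shows that for some $i>0$ the finite group $H_i(BG;\mathbb Z)$ has order divisible by $p$. Then

$$0\ne H_i(BG;\mathbb Z)\otimes k\subset H_i(BG;k).$$

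The last group is a summand of $H_i(QBG;k)$, since $\Sigma^\infty BG$ is a retract of $\Sigma^\infty QBG$. So $(*)$ fails in both conventions. ∎

## 6. The counterexample by hand

Take $G=\mathbb Z/3$, $k=\mathbb F_3$ and the usual convention (b). We show directly that $(*)$ fails in degree $1$. Of the preceding results, only the elementary Lemmas 1 and 3 are used.

### The left side is zero

Every element of $G$ is a square, so the morphisms

$$(h^2)\leftarrow(h,h)\to(h\bar h)=(1)\leftarrow\emptyset$$

show that $T(G)$ is connected. Its fundamental groupoid is strict symmetric monoidal. In particular, $\pi=\pi_1(T(G),\emptyset)$ is abelian, and $\oplus$ induces its addition.

Choose paths $p_g$ from $\emptyset$ to $(g)$, taking for $p_1$ the morphism $\emptyset\to(1)$. For a word $w=(g_1,\dots,g_n)$, put $p_w=p_{g_1}\oplus\dots\oplus p_{g_n}$. For a path $f\colon v\to w$, put

$$\lambda(f)=p_w^{-1}\circ f\circ p_v\in\pi.$$

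Then $\lambda$ is additive under both composition and $\oplus$. It vanishes on $\emptyset\to(1)$. It also vanishes on unsigned permutations, by naturality of the symmetry.

Let $\mu(g,h)$, $\tau(g)$ and $b(g)$ be the values of $\lambda$ on

$$(x_1x_2)\colon(g,h)\to(gh),\qquad(\bar x_1)\colon(g)\to(g^{-1}),\qquad(x_1\bar x_2)\colon(g,g)\to(1).$$

The unit law gives $\mu(g,1)=0$. Now consider $(x_1x_2\bar x_4\bar x_3)\colon(g,h,g,h)\to(1)$. Factoring it as $(x_1x_2)\overline{(x_3x_4)}$ and as $\big(x_1(x_2\bar x_4)\big)\bar x_3$ gives

$$2\mu(g,h)=b(g)+b(h)-b(gh).$$

In particular $b(1)=0$. Since $b(g)=\tau(g)+\mu(g,g^{-1})$, we also get

$$2\tau(g)=b(g)-b(g^{-1}).$$

Extend $b$ additively to words. We have shown that $2\lambda(f)=b(v)-b(w)$ when $f\colon v\to w$ is a unit, a permutation, a multiplication or a bar. These generate all morphisms under composition and $\oplus$, so the identity holds for every path. For loops at $\emptyset$ it says that $2\pi=0$. Therefore

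$$HO_1(\mathbb F_3[G])=\pi\otimes\mathbb F_3=0.$$

### The right side is not zero

The tom Dieck splitting [LMS, V.11.1] states that

$$\Phi Q_{C_2}Y\simeq Q(\Phi Y)\times Q(EC_{2+}\wedge_{C_2}Y).$$

With Lemma 3, it gives $\Phi Q_{C_2}BG\simeq QBG\times Q(BC_{2+}\wedge BG)$, whose fundamental group is $(\mathbb Z/3)^2$.

The cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives a fibre sequence $F(BG)\to\Phi Q_{C_2}BG\to QBG$. Hence there is an exact sequence

$$\pi_1F(BG)\to(\mathbb Z/3)^2\to\mathbb Z/3.$$

So $\pi_1F(BG)$ surjects onto $\mathbb Z/3$, and $H_1(F(BG);\mathbb F_3)\neq0$.

### Where the printed proof fails

The proof of [G1, Theorem 8.8] applies Proposition 8.3 of that paper at every level $\mathsf C_1^nG$ of a bar construction, where $\mathsf C_1$ is the little intervals monad. That proposition requires the involution to be free away from the base point.

Odd order guarantees this for $G$, but not for $\mathsf C_1G$. For $g\ne1$, two mirror-image intervals labelled $g$ and $g^{-1}$ form a fixed point other than the base point. Fixed points of the same kind make up the copy of $BG$ found in Lemma 3. Smashing with $EC_{2+}$, as in Theorem A, removes them.
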